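\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fqq}{\mathbb{F}_{q^2}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\cY}{\mathcal{Y}_{n,s}}
\newcommand{\cX}{\mathcal{X}_{a,b,n,s}}
\newcommand{\tY}{\tilde{\mathcal{Y}}_{n,s}}
\newcommand{\tX}{\tilde{\mathcal{X}}_{a,b,n,s}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Automorphism groups of subfields of the BM function field]{Automorphism groups of subfields of the BM maximal function field: a short proof}
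\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2025 Beelen, Drue, Montanucci and Zini computed the automorphism groups of two families $\tY$ and $\tX$ of subfields of the BM maximal function field. They deduced when these fields are isomorphic to the analogous subfields of the GGS function field. We give a short proof of these results that treats both families together. Each field is a Kummer extension of a subfield of the Hermitian function field. A count of zeros shows that the stabilizers of the relevant ramified places normalize the Kummer group. The Hurwitz genus formula, or a second count of zeros, then shows that every automorphism does so.
\end{abstract}

\maketitle

\section{Introduction}

A function field of genus $g$ over $\Fqq$ is maximal if it has $q^2+1+2gq$ rational places, the most that the Hasse--Weil bound allows. The Hermitian function field and its subfields are the classical examples. Giulietti and Korchm\'aros \cite{GK} found the first example of a different kind, over $\FF_{q^6}$. Their construction was extended to $\FF_{q^{2n}}$, for odd $n$, in two ways, which give the GGS function field \cite{GGS} and the BM function field \cite{BM}.

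Tafazolian, Teher\'an-Herrera and Torres \cite{TTT} studied subfields $\cY$ and $\cX$ of the GGS function field, where $s$ divides $m=(q^n+1)/(q+1)$. Their automorphism groups were investigated in \cite{MTZ}. Beelen, Drue, Montanucci and Zini \cite{BDMZ} then constructed subfields $\tY$ and $\tX$ of the BM function field with the same genera. They determined the automorphism groups of these subfields \cite[Theorems 3.4 and 4.9, Proposition 4.12]{BDMZ}, and concluded that the two constructions give isomorphic fields exactly when $m/s$ divides $q^2-q+1$. For the BM function field itself, the automorphism group was found in \cite{BM}, and again by Ma and Wang \cite{MW} as part of a different family.

The proofs in \cite{BDMZ} treat the two families separately. They use maximality, the possible short orbits of large automorphism groups, the subgroup structure of $\PGU(3,q)$, extensive computations with Weierstrass semigroups and regular differentials, and results of \cite{MTZ,MPL}. This suggests a question: \emph{can the groups be read off from the Kummer equation that defines the fields?}

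We show that they can, without any of the tools just listed. As in \cite{BM,BDMZ}, the aim is to prove that the Kummer group $C$ is normal. The main step is Lemma \ref{lem:zeros}: a function whose only pole is a ramified place, and has small order, is fixed by $C$. This controls the stabilizers of ramified places, and Lemma \ref{lem:criterion} or Lemma \ref{lem:fixed} then gives normality. Besides textbook facts on function fields and unitary groups, we use only the description of the short orbits of $\PGU(3,q)$ on the Hermitian function field. One clause of \cite[Theorem 3.4]{BDMZ} needs a correction, which is explained in Remark \ref{rem:split}.

Section \ref{sec:prel} contains the preliminaries. Section \ref{sec:model} gives one model for both families and studies its ramified places. Sections \ref{sec:Y} and \ref{sec:X} determine the automorphism groups of $\tY$ and $\tX$ and settle the isomorphism problem.

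\section{Preliminary results}\label{sec:prel}

Throughout, $q=p^a$ with $p$ prime, $n\ge3$ is odd, $m=(q^n+1)/(q+1)$, and $s$ is a divisor of $m$. We exclude $s=m$, where the Kummer extensions below are trivial, and put $M:=m/s$. All function fields are taken over the algebraic closure $\K$ of $\FF_q$.

We have $m=\sum_{i=0}^{n-1}(-q)^i\equiv1\pmod{q^2-q}$. Hence
\[
\gcd(M,q^2-q)=1,
\]
and in particular $M$ is odd and $M\ge3$. If $3\nmid n$, then modulo $q^2-q+1$ the same sum equals $1$ or $1-q$, which are units. So $M\mid q^2-q+1$ forces $3\mid n$. The condition ``$3\nmid n$ or $m/s\nmid q^2-q+1$'' of \cite{BDMZ} is therefore equivalent to $M\nmid q^2-q+1$.

\subsection{Automorphism groups of function fields}

Let $E$ be a function field of genus $g\ge2$. Then $\Aut(E)$ is finite. For $\Gamma\le\Aut(E)$, the stabilizer $\Gamma_P$ of a place $P$ is the semidirect product of a normal $p$-subgroup and a cyclic group of order prime to $p$ \cite[Theorem 11.49]{HKT}. In particular, every subgroup of $\Gamma_P$ of order prime to $p$ is cyclic.

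The orbit of $P$ is \emph{short} if $\Gamma_P\ne1$. Its \emph{weight} is $d_P/|\Gamma_P|$, where $d_P$ is the different exponent of $P$ in $E/\Fix(\Gamma)$. By Hilbert's different formula \cite[Theorem 3.8.7]{St}, the weight depends only on $P$ and $\Gamma_P$. It equals $1-1/|\Gamma_P|$ if $p\nmid|\Gamma_P|$, and is at least $1$ otherwise. If $\Fix(\Gamma)$ is rational, the Hurwitz genus formula reads
\begin{equation}\label{eq:hurwitz}
\frac{2g-2}{|\Gamma|}=-2+(\text{sum of the weights of the short orbits of }\Gamma).
\end{equation}
Recovering the order of a group from its stabilizers through \eqref{eq:hurwitz} is a standard device; see \cite[Chapter 11]{HKT}, or \cite[Section 9.2]{Solv} for a recent instance. We need it in the following form.

\begin{lemma}\label{lem:criterion}
Let $C$ be a nontrivial subgroup of $A:=\Aut(E)$ of order prime to $p$. Let $N$ be its normalizer, and let $\Omega$ be the set of places fixed by $C$. Assume that
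\begin{enumerate}
\item[(i)] $A_P\le N$ for every $P\in\Omega$;
\item[(ii)] $\Fix(N)$ is rational;
\item[(iii)] outside $\Omega$, the group $N$ has either no short orbit, or exactly one, whose stabilizers have order $e$ with $p\nmid e$ and $e(e-1)(2g-2)\le|N|$.
\end{enumerate}
Then $A=N$.
\end{lemma}

\begin{proof}
Let $P,Q\in\Omega$ and $\sigma\in A$ with $\sigma(P)=Q$. Then $C':=\sigma C\sigma^{-1}$ fixes $Q$, so it normalizes $C$ by (i). Thus $CC'$ is a subgroup of $A_Q$ of order prime to $p$, and hence is cyclic. Therefore $C'=C$, that is, $\sigma\in N$. So distinct $N$-orbits in $\Omega$ lie in distinct $A$-orbits, and by (i) corresponding orbits have the same weight.

Let $\delta$ be the total weight of the remaining short orbits of $A$. Put $e=1$ if $N$ has no short orbit outside $\Omega$. By (ii) and L\"uroth's theorem, \eqref{eq:hurwitz} applies to both $N$ and $A$. Subtracting gives
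\[
\frac{2g-2}{|N|}-\frac{2g-2}{|A|}=1-\frac1e-\delta.
\]
Suppose $A\ne N$. Then $0\le\delta<1-1/e$. Every short orbit has weight at least $1/2$, so at most one orbit contributes to $\delta$, and $\delta=1-1/e'$ for an integer $e'$ with $1\le e'<e$. Hence
\[
\frac{2g-2}{|N|}>\frac1{e'}-\frac1e\ge\frac1{e(e-1)},
\]
contrary to (iii).
\end{proof}

\subsection{The Hermitian function field and some of its subfields}

Let $b$ be a divisor of $a$. Fix $c,\theta\in\Fqq^*$ with $c^q=-c$ and $\theta^q+\theta=1$. We treat two cases together:
\[
\begin{array}{llll}
\text{(Y)}\quad & T(W)=W^q+W, & \phi(W)=W, & r=q;\\[4pt]
\text{(X)} & T(W)=c^{-1}\sum_{i=0}^{a/b-1}W^{p^{ib}},\quad & \phi(W)=cW-(cW)^{p^b},\quad & r=q/p^b.
\end{array}
\]
In both, $T$ is additive and separable of degree $r$, and $T(\phi(W))=W^q+W$. Let
\[
H:=\K(t,w),\qquad T(w)=t^{q+1}.
\]
If $r=1$, then $H=\K(t)$. In general, $H/\K(t)$ is Galois of degree $r$ and unramified outside the pole of $t$, which is totally ramified \cite[Proposition 3.7.10]{St}. So $t$ and $w$ have a single pole $P_\infty$, of orders $r$ and $q+1$.

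The affine curve $T(w)=t^{q+1}$ is nonsingular, so the functions regular outside $P_\infty$ form the ring $\K[t,w]$. This ring is spanned by the monomials $t^iw^j$ with $j<r$, whose pole orders are distinct. Hence the Riemann--Roch space of $rP_\infty$ in $H$ is
\begin{equation}\label{eq:LH}
L_H(rP_\infty)=\K+\K t.
\end{equation}
Let $O_0$ be the set of the $r$ zeros of $t$, and let $O$ be the set of the $r(q^2-1)$ places where $t$ takes a value in $\Fqq^*$. Put
\[
\Omega:=O\cup O_0\cup\{P_\infty\}.
\]

In case (Y), $H$ is the Hermitian function field, of genus $q(q-1)/2$. The projective change of coordinates
\begin{equation}\label{eq:change}
t=\frac1{x+y},\qquad w=\frac{x}{x+y}-\theta
\end{equation}
turns its equation into $x^{q+1}-y^{q+1}=1$. The set $\Omega$ consists of the $q^3+1$ points of this curve over $\Fqq$. The following is known; see \cite[Section 2]{GSX}.

\begin{lemma}\label{lem:PGU}
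In case {\rm(Y)}, the group $\PGU(3,q)$, of order $(q^3+1)q^3(q^2-1)$, acts faithfully on $H$ by projective transformations and has exactly two short orbits. One is $\Omega$. The other has stabilizers of order $q^2-q+1$.
\end{lemma}

\begin{lemma}\label{lem:H}
Let $\Gamma$ be the group of automorphisms of $H$ that permute $\Omega$.
\begin{enumerate}
\item Every element of $\Gamma_{P_\infty}$ maps $t$ to $\lambda t+\beta$ with $\lambda\in\Fqq^*$ and $\beta\in\Fqq$.
\item The elements with $\lambda=1$ form a group $S$ of order $rq^2$, in which every $\beta\in\Fqq$ occurs.
\item In case {\rm(Y)} we have $\Gamma=\PGU(3,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:LH}, an element of $\Gamma_{P_\infty}$ acts on $t$ by an affine map. This map permutes $\Fqq$, which gives (1). Each such map has at most $r$ extensions to $H$. For $\beta\in\Fqq$, the map $t\mapsto t+\beta$ has the $r$ extensions $w\mapsto w+\phi(\beta^qt)+\gamma$ with $T(\gamma)=\beta^{q+1}$. This gives (2). In case (Y) we get $|\Gamma|\le|\Omega|\cdot q^3(q^2-1)=|\PGU(3,q)|$, which gives (3).
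\end{proof}

\subsection{The subfields $\cY$ and $\cX$ of the GGS function field}\label{subsec:GGS}

The function field
\[
F:=H(z'),\qquad (z')^M=t^{q^2}-t,
\]
is by definition $\cY$ in case (Y) and $\cX$ in case (X). The group $S$ fixes $t^{q^2}-t$, so it extends to $F$ by fixing $z'$. Thus $\Aut(F)$ has a subgroup of order $rq^2$. This is all we need to know about $F$.

\section{A common model for $\tY$ and $\tX$}\label{sec:model}

\subsection{The model}

In \cite{BDMZ}, the field $\tY=\K(x,y,z)$ is defined by
\[
y^{q+1}=x^{q+1}-1,\qquad z^M=y\,\frac{x^{q^2}-x}{x^{q+1}-1},
\]
and the field $\tX=\K(\rho,v,z)$ by
\[
\sum_{i=0}^{a/b-1}v^{p^{ib}}=c\,\frac{\rho^{q+1}+1}{\rho^{q+1}},\qquad z^M=\frac{\rho^{q^2-1}-1}{\rho^{q-1}}.
\]
These are cases (Y) and (X) of
\begin{equation}\label{eq:model}
\tF:=H(z),\qquad z^M=u:=\frac{t-t^{q^2}}{t^{q^2-q+1}}.
\end{equation}
For $\tX$, put $t=1/\rho$ and $w=v-\phi(\theta)$. For $\tY$, the first equation gives $y^q(xy^{q^2}-x^{q^2}y)=x^{q^2}-x$, an identity also used in \cite{MW}. With \eqref{eq:change} we obtain
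\begin{equation}\label{eq:det}
z^M=xy^{q^2}-x^{q^2}y=\frac{w-w^{q^2}}{t^{q^2+1}}=\frac{t^{q+1}-t^{q^2+q}}{t^{q^2+1}}=u.
\end{equation}

\begin{remark}\label{rem:iso}
If $q^2-q+1=kM$, then $z':=-t^kz$ satisfies $(z')^M=t^{q^2}-t$. So in this case $\tF\cong F$, by an isomorphism that is defined over $\Fqq$ and fixes $H$. This is the substitution of \cite[Lemma 4.11]{BDMZ}.
\end{remark}

The zeros and poles of $u$ in $H$ are the places of $\Omega$. Their orders are $1$, $q^2-q$ and $r(q-1)$, all prime to $M$. By Kummer theory \cite[Proposition 3.7.3]{St}, $\tF/H$ is cyclic of degree $M$, totally ramified at $\Omega$ and unramified elsewhere. We use the same name for a place of $\Omega$ and the place of $\tF$ above it, and write $v_P$ for valuations of $\tF$. In $\tF$ we have
\begin{equation}\label{eq:divz}
(z)=\sum_{P\in O}P-(q^2-q)\sum_{P\in O_0}P-r(q-1)P_\infty.
\end{equation}
The genus $g$ of $\tF$ is at least $2$, because
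\begin{equation}\label{eq:genus}
2g-2=M(2g(H)-2)+(M-1)(rq^2+1)\ge3M-5>0.
\end{equation}

From now on $A:=\Aut(\tF)$, $C$ is the Galois group of $\tF/H$, and $N$ is the normalizer of $C$ in $A$. The eigenspaces of $C$ on $\tF$ are the $z^jH$ with $0\le j<M$. The group $N$ consists of the automorphisms that preserve $H$. It permutes $\Omega$, and $N/C$ acts faithfully on $H$.

The group $N$ contains the maps
\[
\varepsilon_\gamma:(t,w,z)\mapsto(t,w+\gamma,z),\qquad T(\gamma)=0.
\]
So $\Fix(N)\subseteq\K(t)$, and hypothesis (ii) of Lemma \ref{lem:criterion} always holds. Since $\tF/H$ is unramified outside $\Omega$, the short orbits of $N$ outside $\Omega$ correspond to those of $N/C$ on $H$, with stabilizers of the same order.

\subsection{The ramified places}

The first lemma will determine $N$.

\begin{lemma}\label{lem:residues}
The group $C$ is central in $N$, and $v_{\sigma(P)}(z)\equiv v_P(z)\pmod M$ for all $\sigma\in N$ and $P\in\Omega$.
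\end{lemma}

\begin{proof}
Since $\sigma$ normalizes $C$, the function $\sigma(z)$ is an eigenvector of $C$. Write $\sigma(z)=z^jh$ with $0\le j<M$ and $h\in H$. For $P\in\Omega$ we get
\[
v_P(z)=v_{\sigma(P)}(\sigma(z))\equiv j\,v_{\sigma(P)}(z)\pmod M.
\]
The set $O$ contains more than half of $\Omega$, so some $P\in O$ has $\sigma(P)\in O$. By \eqref{eq:divz} this forces $j=1$, and both claims follow.
\end{proof}

The next lemma is the main step. It uses the familiar decomposition of a Riemann--Roch space of a Kummer extension into eigenspaces; see for example \cite{Mah}. For the BM function field itself, the Weierstrass semigroups at the places of $\Omega$ are computed in \cite{MPL}.

\begin{lemma}\label{lem:zeros}
For every $P\in\Omega$ we have $L_{\tF}(rMP)=L_H(rP)$.
\end{lemma}

\begin{proof}
It suffices to show that $L_{\tF}(rMP)\subseteq H$. This space is $C$-invariant, so it is spanned by eigenvectors of $C$. Suppose that it contains a nonzero $f\in z^jH$ with $0<j<M$. For $Q\in\Omega$, let $n_Q\in\{1,\dots,M-1\}$ be the residue of $j\,v_Q(z)$ modulo $M$. It is nonzero because $v_Q(z)$ is prime to $M$. We have $v_Q(f)\equiv n_Q\pmod M$, and therefore $v_Q(f)\ge n_Q$ for $Q\ne P$.

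By \eqref{eq:divz}, $z$ has $r+1$ distinct poles, and all its zeros are simple. Split $\Omega$ into $r+1$ blocks, each consisting of one pole and as many zeros as the order of that pole. On each block the numbers $v_Q(z)$ sum to zero, so the $n_Q$ sum to a positive multiple of $M$. Hence the zero divisor of $f$ has degree at least
\[
\sum_{Q\in\Omega\setminus\{P\}}n_Q\ge(r+1)M-n_P>rM.
\]
But its pole divisor has degree at most $rM$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:stab}
We have $A_{P_\infty}\le N$. If $r=1$ or $r=q$, then $A_P\le N$ for every $P\in\Omega$.
\end{proposition}

\begin{proof}
Let $\sigma\in A_{P_\infty}$. By Lemma \ref{lem:zeros} and \eqref{eq:LH}, $\sigma$ preserves $\K+\K t$. So $\sigma(H)$, like $H$, is an extension of $\K(t)$ that is unramified outside the pole of $t$. The same then holds for the compositum $H\sigma(H)\subseteq\tF$ \cite[Corollary 3.9.3]{St}. A place of $\Omega$ other than the pole of $t$ is thus both unramified and totally ramified in $H\sigma(H)/H$. Hence $\sigma(H)\subseteq H$, and $\sigma\in N$.

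If $r=1$ or $r=q$, then $H$ is rational or Hermitian. So for each $P\in\Omega$, some automorphism $\tau$ of $H$ maps $P_\infty$ to $P$. The same argument applies with $P$ and $\tau(t)$ in place of $P_\infty$ and $t$; it does not require $\tau$ to extend to $\tF$.
\end{proof}

\section{The function field $\tY$ and its automorphism group}\label{sec:Y}

In this section we are in case (Y) and use the coordinates $x,y$. By \eqref{eq:det}, $u$ is a polynomial in $x$ and $y$. Its $q+1$ poles $O_0\cup\{P_\infty\}$ are therefore the points on the line at infinity. All of them have order $q^2-q$ in $H$.

Let $\GU(2,q)$ be the group of matrices over $\Fqq$ that preserve $x^{q+1}-y^{q+1}$. By \eqref{eq:det}, a matrix $B\in\GU(2,q)$ multiplies $u$ by $\det B$. So the maps
\[
\begin{pmatrix}x\\y\end{pmatrix}\mapsto B\begin{pmatrix}x\\y\end{pmatrix},\qquad z\mapsto\xi z,\qquad\text{where } B\in\GU(2,q),\quad \xi^M=\det B,
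\]
form a group $G$ with $C\le G\le N$. The maps with $\xi=1$ form a normal subgroup isomorphic to $\SU(2,q)\cong\SL(2,q)$. The maps $(x,y,z)\mapsto(x,\xi^My,\xi z)$ with $\xi^{(q+1)M}=1$ form a cyclic complement, of order $(q^n+1)/s$.

\begin{theorem}\label{thm:Y}
\begin{enumerate}
\item If $M\nmid q^2-q+1$, then
\[
\Aut(\tY)=G\cong\SL(2,q)\rtimes C_{(q^n+1)/s},
\]
a group of order $q(q^2-1)(q+1)M$.
\item If $M\mid q^2-q+1$, then $\Aut(\tY)$ has order $(q^3+1)q^3(q^2-1)M$. Its cyclic subgroup $C$ is central, with quotient $\PGU(3,q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Hypotheses (i) and (ii) of Lemma \ref{lem:criterion} hold, the first by Proposition \ref{prop:stab}. It remains to compute $N$ and check (iii).

(1) Let $\sigma\in N$. By Lemma \ref{lem:H}, it acts on $H$ as an element of $\PGU(3,q)$. Since $-(q^2-q)\not\equiv1\pmod M$, Lemma \ref{lem:residues} shows that it permutes the poles of $u$. So it preserves the line at infinity, and hence also the point orthogonal to that line, which is the origin. Thus $\sigma$ acts on $(x,y)$ through $\GU(2,q)$, and $N=G$.

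Suppose that $B\in\GU(2,q)$, $B\ne I$, fixes an affine point $(x_0,y_0)$ of the curve. This vector spans $\ker(B-I)$, so it is a multiple of a vector over $\Fqq$. Then $x_0y_0^{q^2}-x_0^{q^2}y_0=0$, so the point is a zero of $u$. Hence $N$ has no short orbit outside $\Omega$, and (iii) holds.

(2) Write $e:=q^2-q+1=kM$, and let $D$ be the divisor of $H$ cut out by the line at infinity. In $H$ we have $(u)=\sum_{P\in\Omega}P-eD$. For $B\in\GU(3,q)$, let $B^*$ be the pullback by the corresponding projective transformation, and let $\ell_B$ be the last entry of $B(x,y,1)^{\mathsf T}$. Then $B^*$ permutes $\Omega$, and $B^*D=D+(\ell_B)$. Hence
\[
B^*u=\chi(B)\,u/\ell_B^{\,e}\qquad\text{for some }\chi(B)\in\K^*.
\]
So $B^*$ extends to $\tY$ by
\begin{equation}\label{eq:lift}
z\mapsto\xi z/\ell_B^{\,k},\qquad \xi^M=\chi(B).
\end{equation}
By Lemma \ref{lem:H} we get $N/C=\PGU(3,q)$, and $C$ is central in $N$ by Lemma \ref{lem:residues}.

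By Lemma \ref{lem:PGU}, $N$ has exactly one short orbit outside $\Omega$, with stabilizers of order $e$. From \eqref{eq:genus} we have $2g-2=(q+1)(q^2-1)M-(q^3+1)$. Therefore
\[
|N|=e\,q^3\,(q+1)(q^2-1)M>e(e-1)(2g-2),
\]
and (iii) holds.
\end{proof}

\begin{proposition}\label{prop:split}
Let $M\mid q^2-q+1$. If $3\nmid M$, then $\Aut(\tY)\cong\PGU(3,q)\times C$. If $3\mid M$, then no subgroup of $\Aut(\tY)$ is isomorphic to $\PGU(3,q)$.
\end{proposition}

\begin{proof}
Suppose $3\nmid M$. Then $q>2$, and $\gcd(M,q+1)=1$ because $q^2-q+1\equiv3\pmod{q+1}$. The identity $\ell_{B_1B_2}=B_2^*(\ell_{B_1})\,\ell_{B_2}$ shows that $\chi$ is a character of $\GU(3,q)$. The subgroup $\SU(3,q)$ is perfect of index $q+1$, so $\chi^{q+1}=1$. In \eqref{eq:lift}, choose the unique $\xi$ with $\xi^{q+1}=1$. By the same identity, this defines an action of $\GU(3,q)$ on $\tY$. The $q+1$ scalar matrices act through $C$, and hence trivially. The image of the action is thus a complement to the central subgroup $C$.

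Suppose $3\mid M$, so that $3\mid q+1$. A subgroup isomorphic to $\PGU(3,q)$ has trivial center, so it would be a complement to $C$. Its stabilizer of $P_\infty$ would have order $q^3(q^2-1)$, which is divisible by $3$. Then $A_{P_\infty}$ would contain $C_3\times C_3$. This is impossible, as $p\ne3$.
\end{proof}

\begin{remark}\label{rem:split}
For $M\mid q^2-q+1$, the statement of \cite[Theorem 3.4]{BDMZ} includes a normal subgroup isomorphic to $\PGU(3,q)$. By Proposition \ref{prop:split}, this clause holds exactly when $3\nmid M$. Otherwise $\PGU(3,q)$ occurs only as a quotient. That the extension need not split was pointed out by Tafazolian \cite{Taf}; see also \cite[Theorem 6]{GK}.
\end{remark}

\begin{corollary}
The function fields $\tY$ and $\cY$ are isomorphic if and only if $M\mid q^2-q+1$.
\end{corollary}

\begin{proof}
If $M\mid q^2-q+1$, apply Remark \ref{rem:iso}. Otherwise $q^3$ does not divide $|\Aut(\tY)|$, whereas $\Aut(\cY)$ has a subgroup of order $q^3$ by Section \ref{subsec:GGS}.
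\end{proof}

\section{The function field $\tX$ and its automorphism group}\label{sec:X}

We are now in case (X), so $r=q/p^b\le q/2$.

\subsection{Distinguishing the place $P_\infty$}

The local estimate in the next proof corresponds to \cite[Lemma 3.3]{BDMZ}.

\begin{lemma}\label{lem:fixed}
If $r>1$, then every automorphism of $\tX$ fixes $P_\infty$.
\end{lemma}

\begin{proof}
Choose $\gamma\ne0$ with $T(\gamma)=0$, and let $\varepsilon:=\varepsilon_\gamma$. This automorphism has order $p$ and fixes $P_\infty$. It fixes no other place, because it changes every finite value of $w$.

The pole order $\kappa:=(q+1)M$ of $w$ is prime to $p$. So the completion at $P_\infty$ has a local parameter $\pi$ with $w=\pi^{-\kappa}$, and
\[
(\varepsilon(\pi)/\pi)^\kappa=w/(w+\gamma)\equiv1\pmod{\pi^\kappa}.
\]
Since $\varepsilon$ has order $p$, we also have $\varepsilon(\pi)/\pi\equiv1\pmod\pi$. As $p\nmid\kappa$, it follows that $\varepsilon(\pi)\equiv\pi\pmod{\pi^{\kappa+1}}$. Thus $v_{P_\infty}(\varepsilon(f)-f)>\kappa$ for every $f$ that is regular at $P_\infty$.

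Suppose that $\sigma\in A$ maps $P_\infty$ to $P\ne P_\infty$. Then $f:=\sigma(t)$ has pole divisor $rMP$, and $\varepsilon(P)\ne P$. So $\varepsilon(f)-f$ is nonzero, and its pole divisor has degree $2rM\le qM<\kappa$. But it has a zero of order greater than $\kappa$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:Xnormal}
For every divisor $b$ of $a$ we have $A=A_{P_\infty}=N$.
\end{proposition}

\begin{proof}
For $r>1$, combine Lemma \ref{lem:fixed} with Proposition \ref{prop:stab}.

Let $r=1$, so that $H=\K(t)$. The valuation $v_{P_\infty}(z)=1-q$ differs from the valuations of $z$ on $O$ and $O_0$ by $q$ and $(q-1)^2$, which are prime to $M$. By Lemma \ref{lem:residues}, $N$ fixes $P_\infty$. By Lemma \ref{lem:H}, $N/C$ consists of affine maps over $\Fqq$. The fixed points of such a map, other than the identity, lie in $\Fqq\cup\{\infty\}$. So $N$ has no short orbit outside $\Omega$. Proposition \ref{prop:stab} and Lemma \ref{lem:criterion} now give $A=N$.
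\end{proof}

\subsection{The automorphism group of $\tX$}

The polynomial $T$ is $\FF_{p^b}$-linear, and for $\lambda\in\Fqq^*$ the substitution $t\mapsto\lambda t$ multiplies $u$ by $\lambda^{q-1}$. Hence the maps
\[
(t,w,z)\mapsto(\lambda t,\ \lambda^{q+1}w+\gamma,\ \xi z),\qquad \lambda^{q+1}\in\FF_{p^b}^*,\quad T(\gamma)=0,\quad \xi^M=\lambda^{q-1},
\]
form a subgroup $G$ of $A$, of order $r(q+1)(p^b-1)M$. It is the group of \cite[Section 4.2]{BDMZ}, written in our coordinates.

\begin{theorem}\label{thm:X}
If $M\nmid q^2-q+1$, then $\Aut(\tX)=G$. This group is the semidirect product of a normal elementary abelian subgroup of order $q/p^b$ and a cyclic group of order $(q+1)(p^b-1)M$.

If $M\mid q^2-q+1$, then $\Aut(\tX)$ is the semidirect product of a normal subgroup of order $q^3/p^b$ and a cyclic group of order $(q+1)(p^b-1)M$.
\end{theorem}

\begin{proof}
Let $\sigma\in A$. By Proposition \ref{prop:Xnormal} and Lemma \ref{lem:H}, $\sigma(t)=\lambda t+\beta$ with $\lambda\in\Fqq^*$ and $\beta\in\Fqq$.

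We claim that $\sigma\in G$ if $\beta=0$. Put $\nu:=\lambda^{q+1}\in\FF_q^*$, so that
\begin{equation}\label{eq:Tw}
T(\sigma(w))=\nu\,T(w).
\end{equation}
Differentiating gives $d\sigma(w)=\nu\,dw$. The functions $w$ and $\sigma(w)$ have poles of the same order at $P_\infty$, and this order is prime to $p$. So $\sigma(w)/w$ takes the value $\nu$ there. Comparing leading terms in \eqref{eq:Tw} gives $\nu^r=\nu$, and hence $\nu^{p^b}=\nu^{rp^b}=\nu^q=\nu$. Now \eqref{eq:Tw} says that $T(\sigma(w)-\nu w)=0$. Also $\sigma(z)^M=\lambda^{q-1}z^M$. This proves the claim.

If $M\nmid q^2-q+1$, then by Lemma \ref{lem:residues} $\sigma$ cannot map a place of $O_0$ into $O$. So it permutes the zeros of $t$, and $\beta=0$. Thus $A=G$, and the $\varepsilon_\gamma$ form its Sylow $p$-subgroup.

If $M\mid q^2-q+1$, then $S$ extends to $\tX$ by Remark \ref{rem:iso} and Section \ref{subsec:GGS}. So every $\beta\in\Fqq$ occurs, and $|A|=q^2|G|$.

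In both cases $A$ is the stabilizer of a place, which gives the semidirect decomposition.
\end{proof}

\begin{corollary}
The function fields $\tX$ and $\cX$ are isomorphic if and only if $M\mid q^2-q+1$.
\end{corollary}

\begin{proof}
One direction is Remark \ref{rem:iso}. If $M\nmid q^2-q+1$, then the Sylow $p$-subgroup of $\Aut(\tX)$ has order $r$, whereas $\Aut(\cX)$ has a subgroup of order $rq^2$ by Section \ref{subsec:GGS}.
\end{proof}

\end{document}
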